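\documentclass[10pt, twocolumn, a4paper]{article}
\usepackage[top=2cm, bottom=2cm, left=1.5cm, right=1.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, natbib, tikz}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf\Large Characterization \& Recognition of Cut Facets of Lifted Multicut Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimension of the face that a cut inequality defines in a lifted multicut polytope, for every graph and every lifting.
This replaces the necessary conditions for cut facets of Hor\v{n}\'akov\'a, Lange and Andres by a necessary and sufficient one.
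Although recognizing cut facets is known to be \textsc{np}-hard, we show that it takes polynomial time when lifting from a planar graph or a graph on any fixed surface.
For general graphs, we give an algorithm that runs in time $3^{k/3} n^{O(1)}$ if the cut has $k$ end nodes on one side, and we show that the base is optimal under the strong exponential time hypothesis.
\end{abstract}

\section{Introduction}

Our subject is the cut inequalities of the lifted multicut problem.
In this problem, a graph $G = (V,E)$ with $n$ nodes is partitioned into connected sets, and a binary variable $x_e$ records for every edge $e$ of a supergraph $G' = (V,E')$ whether its ends are separated.
Two nodes $v$ and $w$ can share a set only if every $vw$-cut $C$ of $G$ has an edge whose ends share a set.
For $vw \in E' \setminus E$, this is expressed by the \emph{cut inequality}
\begin{align}
1 - x_{vw} \leq \sum_{e \in C} (1 - x_e) \enspace .
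\label{eq:cut}
\end{align}

\citet[Thm.~11]{hornakova} give five conditions that are necessary for \eqref{eq:cut} to define a facet of the lifted multicut polytope.
\citet{naumann} show that the first of them is sufficient if $vw$ is the only edge in $E' \setminus E$, and that it is \textsc{np}-hard to decide.
We treat arbitrary $G'$, in three steps.

Firstly, we compute the \emph{affine hull} of the face defined by \eqref{eq:cut} (Section~\ref{section:faces}).
Its codimension is one, plus the number of edges of $C$ that are cut throughout the face, plus the dimension of a space of edge weights that obey a conservation law (Theorem~\ref{theorem:dimension}).
This characterizes all cut facets.
We also show that the kernel of every 01-matrix without a zero column occurs as this space (Theorem~\ref{theorem:universal}).
Thus, any characterization has to express linear independence of arbitrary 01-vectors.

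Secondly, we turn the characterization into \emph{algorithms} (Section~\ref{section:algorithms}).
The conservation law has exponentially many equations.
Our main algorithmic result is that polynomially many of them that imply all others can be found in polynomial time if $G$ embeds in a fixed surface (Theorem~\ref{theorem:surface}).
No assumption is made on $G'$ or $C$.
This covers planar pixel grids and surface meshes of bounded genus.
For general $G$, the running time is exponential only in the number of nodes that $C$ touches on one side (Theorem~\ref{theorem:general}).

Thirdly, we prove a matching conditional \emph{lower bound} (Section~\ref{section:hardness}).
Our reduction works for all liftings at once.
In particular, it extends \textsc{np}-hardness from a single lifted edge to the case where $G'$ is complete.

\subsection{Related Work}

Multicut polytopes of general graphs go back to \citet{chopra}.
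Lifted multicuts are applied to images and meshes by \citet{keuper}, and their polytopes are analyzed by \citet{hornakova} and \citet{andres23}.

Closest to our work is that of \citet{naumann}, who characterize the lower box facets and obtain the two results on cut facets quoted above.
Their criterion for one lifted edge is a special case of Corollary~\ref{corollary:facet}.
Like them, we isolate coordinates by comparing connected sets that differ in one node.
For the related multi-separator polytope, the facets among the analogous separator inequalities are characterized by \citet{andres26}.
There, recognition takes polynomial time in every graph.

Induced circuits and disjoint paths in embedded graphs are found in polynomial time by \citet{schrijver93,schrijver94}.
We take from his work the idea of enumerating homology classes and solving, for each class, a system of constraints on the regions of the embedding.
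Here, finding one path is not enough, as we need all bilinear equations satisfied by an exponential family of connected sets.

Whether a polynomial of bounded degree vanishes on all solutions of a 2-\textsc{sat} formula is decided efficiently by \citet{mastrolilli}.
Lemma~\ref{lemma:test} is a variant of this result.
The degree bound in Lemma~\ref{lemma:degree} uses the classical construction of decision trees from certificates, for which see \citet{buhrman}.

Minimal connected sets are enumerated by \citet{telle}, whose algorithm we call in Theorem~\ref{theorem:general}.
Our lower bound combines their extremal example with the encoding of clauses by layers of \citet[Thm.~1]{hornakova} and the grouping of variables of \citet{lokshtanov}.

\section{Lifted Multicuts}

Graphs are finite and simple.
A node set is \emph{connected} iff it is non-empty and induces a connected subgraph.

\begin{definition}
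For a connected graph $G = (V,E)$ and a graph $G' = (V,E')$ with $E \subseteq E'$, let $X_{GG'}$ consist of those $x \in \{0,1\}^{E'}$ for which $V$ has a partition into sets connected in $G$ such that $x_e = 0$ iff $e$ lies within one set.
The \emph{lifted multicut polytope} is $\Xi_{GG'} := \conv X_{GG'}$.
\end{definition}

We use that $\dim \Xi_{GG'} = |E'|$ \citep[Thm.~7]{hornakova}; see also \citet{andres23}.

From now on, we fix $vw \in E' \setminus E$ and an inclusion-minimal $vw$-cut $C$ of $G$.
Thus, $V$ splits into connected sets $A \ni v$ and $B \ni w$, and $C$ consists of all edges of $G$ between them.
When we write $ab \in C$, we mean $a \in A$ and $b \in B$.
We let $V_C$ be the set of end nodes of $C$, let $E^\times$ be the set of edges of $G'$ between $A$ and $B$, and put
\begin{align*}
F := E^\times \setminus (C \cup \{vw\}) \enspace .
\end{align*}
We work in the coordinates $y := \1 - x$.
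The \emph{cut face} $\Sigma$ is the set of points of $\Xi_{GG'}$ that satisfy
\begin{align}
y_{vw} = \sum_{e \in C} y_e \enspace .
\label{eq:tight}
\end{align}

\begin{definition}
A set $U \subseteq V$ is \emph{proper for} $d \in C$ iff it is connected in $G$, it contains $v$ and $w$, and $d$ is the only edge of $C$ within $U$.
\end{definition}

Proper sets are the properly $(vw,C)$-connected components of \citet{hornakova}.
Their condition C1 says that every $d \in C$ has a proper set.
Of their conditions C2--C5, we need only what is shown in the proof of their Thm.~11:
If the condition fails, then $\Sigma$ satisfies an equation of the respective form below.
\begin{enumerate}[label=C\arabic*, start=2, nosep]
\item $\sum_{f \in F'} y_f = \sum_{e \in C} m_e y_e$ with $\emptyset \neq F' \subseteq F$.
\item $\sum_{f \in F'} y_f = m y_{f'}$ with $f' \in F$, $\emptyset \neq F' \subseteq F \setminus \{f'\}$.
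\item The alternating sum of $y$ along a path of odd length in $(V, C \cup F)$ equals $y_{vw}$.
\item The alternating sum of $y$ along a cycle in $(V, C \cup F)$ is zero.
\end{enumerate}

\section{Cut Faces}
\label{section:faces}

\subsection{Selectors}

The parts of a proper set in $A$ and $B$ cannot be chosen independently, as they must be joined by one edge only.
They become independent once we delete an end of every other edge of $C$.

\begin{definition}
A set $Z \subseteq V_C$ is a \emph{selector} of $d \in C$ iff $d$ is the only edge of $C$ disjoint from $Z$, and $G - Z$ contains a $vw$-path.
For any selector $Z$, let $R(Z)$ be the set of nodes reachable from $v$ in $G - Z$, and let $K(Z)$ be the set of nodes that lie on every $vw$-path in $G - Z$.
The nodes in $R(Z) \setminus K(Z)$ are called \emph{free}.
\end{definition}

Note that $K(Z)$ contains $v$, $w$ and both ends of $d$.
We denote by $C_0$ the set of edges of $C$ without a selector.

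\begin{definition}
The \emph{$A$-blocks} of a selector $Z$ are the set $K(Z) \cap A$ and the singletons of free nodes in $A$.
The \emph{$B$-blocks} are defined likewise.
A \emph{rectangle} of $Z$ is a product $P \times Q$ of an $A$-block and a $B$-block.
We let $L(Z) \subseteq \R^{A \times B}$ be the span of the characteristic vectors of the rectangles of $Z$, and let $L$ be the sum of all $L(Z)$.
\end{definition}

\begin{lemma}
\label{lemma:span}
If $U$ is proper for $d$, then $V_C \setminus U$ is a selector of $d$.
For any selector $Z$ of $d$, the space $L(Z)$ is spanned by the vectors $\1_{(U \cap A) \times (U \cap B)}$ of the sets $U$ that are proper for $d$ and disjoint from $Z$.
\end{lemma}

In particular, C1 holds iff $C_0 = \emptyset$.

\subsection{Dimension}

We regard $\R^F \subseteq \R^{E^\times}$ as subspaces of $\R^{A \times B}$, extending vectors by zero.
For $\mu \in \R^{A \times B}$ and disjoint $P, Q \subseteq V$, we write $\mu(P,Q)$ for the sum of $\mu$ over all pairs with one node in $P$ and the other in $Q$.

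\begin{definition}
A vector $\lambda \in \R^F$ is \emph{balanced} iff there are numbers $c_d$, $d \in C \setminus C_0$, such that for every such $d$ and every selector $Z$ of $d$:
\begin{enumerate}[label=B\arabic*, nosep]
\item $\lambda_{uu'} = 0$ for all free nodes $u \in A$ and $u' \in B$.
\item $\lambda(\{u\}, K(Z)) = 0$ for every free node $u$.
\item $\lambda(K(Z) \cap A, K(Z) \cap B) = c_d$.
\end{enumerate}
We denote the space of balanced vectors by $\Lambda$.
\end{definition}

\begin{theorem}
\label{theorem:dimension}
For any $G$, $G'$, $vw$ and $C$ as above,
\begin{align}
\dim \Sigma = |E'| - 1 - |C_0| - \dim \Lambda \enspace .
\label{eq:dimension}
\end{align}
The affine hull of $\Sigma$ is defined by \eqref{eq:tight}, the equations $y_e = 0$ for $e \in C_0$, and the equations
\begin{align}
\sum_{f \in F} \lambda_f y_f = \sum_{d \in C \setminus C_0} c_d y_d
\qquad (\lambda \in \Lambda) \enspace .
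\label{eq:extra}
\end{align}
\end{theorem}

\begin{corollary}
\label{corollary:facet}
The cut inequality \eqref{eq:cut} defines a facet of $\Xi_{GG'}$ iff every edge of $C$ has a selector and no non-zero vector is balanced.
\end{corollary}

\begin{figure}
\centering
\begin{tikzpicture}[every node/.style={circle, draw, fill=white, inner sep=0pt, minimum size=2.8ex, font=\small}]
\node (v) at (-1.2,0) {$v$};
\node (s) at (0,0) {$s$};
\node (u) at (1,0.8) {$u$};
\node (b) at (2.4,0.8) {$b$};
\node (w) at (3.8,0.8) {$w$};
\node (q) at (3.8,-0.4) {$q$};
\node (p) at (2.4,-0.9) {$p$};
\node (a) at (1,-0.9) {$a$};
\draw (v)--(s)--(u) (s)--(a) (b)--(w)--(q)--(p);
\draw[dotted, thick] (u)--(b) (a)--(p);
\draw[green!60!black] (u)--(p) (u)--(q) (s)--(q);
\draw[green!60!black] (v) to[bend right=55] (p);
\draw[green!60!black] (v) to[bend left=40] (w);
\end{tikzpicture}
\caption{A graph $G$ (black) with the cut $C = \{ub, ap\}$ (dotted) and five lifted edges (green).
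Conditions C1--C5 hold, but $\Sigma$ satisfies $y_{vp} - y_{up} + y_{uq} - y_{sq} = 0$.}
\label{figure:example}
\end{figure}

This criterion is strictly stronger than C1--C5, already for a planar graph with eight nodes.

\begin{lemma}
\label{lemma:example}
In Fig.~\ref{figure:example}, C1--C5 hold and $\dim \Sigma = |E'| - 2$.
\end{lemma}

\subsection{Universality}

One may hope to make C1--C5 sufficient by adding a few more patterns, such as the even path in Fig.~\ref{figure:example}.
However, balanced vectors are as general as linear dependencies among 01-vectors.

\begin{theorem}
\label{theorem:universal}
For any $N \in \{0,1\}^{m \times \ell}$ without a zero column, there are $G$, $G'$, $vw$ and $C$ with $O(m + \ell)$ nodes such that $C_0 = \emptyset$, $|F| = \ell$ and $\Lambda = \ker N$.
\end{theorem}

For instance, take the equations $\alpha_i + \beta_i = 0$, $\alpha_i + \beta'_i = 0$ and $\alpha_{i+1} + \beta_i + \beta'_i = 0$ for $0 \leq i < s$.
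They yield a cut face of codimension two on $O(s)$ nodes whose only balanced vector, up to scaling, has the entries $1, 2, 4, \ldots, 2^s$ among others.
The equations behind C2--C5 have at most two distinct non-zero coefficients on $F$.

\section{Algorithms}
\label{section:algorithms}

A cut can have exponentially many selectors.
We look for a small subset that imposes the same equations.

\begin{definition}
A set $\mathcal{W}$ of selectors is \emph{spanning} iff $\sum_{Z \in \mathcal{W}} L(Z) = L$.
\end{definition}

This notion does not refer to $G'$, so one spanning set serves all liftings.

\begin{lemma}
\label{lemma:gauss}
Given $G'$ and a spanning set $\mathcal{W}$, the dimension of $\Sigma$ and a system of equations for its affine hull can be computed in time $(|\mathcal{W}| + 1) \, n^{O(1)}$.
\end{lemma}

\subsection{Graphs on Surfaces}

We call the faces of an embedded graph \emph{regions}.
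A cellular embedding of $G$ with $\rho$ regions has \emph{Euler genus} $g = 2 - |V| + |E| - \rho$.
Planar graphs are those with an embedding for which $g = 0$.

\begin{theorem}
\label{theorem:surface}
Given a cellular embedding of $G$ of Euler genus $g$, a spanning set of selectors can be computed in time $n^{O((g+1)^2)}$.
\end{theorem}

An embedding in a fixed surface can be found in linear time if one exists \citep{mohar}.
Hence:

\begin{corollary}
For graphs $G$ of bounded genus and arbitrary $G'$, it can be decided in polynomial time whether a cut inequality defines a facet of $\Xi_{GG'}$.
\end{corollary}

We prove Theorem~\ref{theorem:surface} by covering the selectors by the solution sets of few 2-\textsc{sat} formulas, and by showing that the conditions B1--B3 behave locally like polynomials of bounded degree on these sets.
This takes three lemmata.

A \emph{2-\textsc{sat} family} on a set $W$ is the family of subsets of $W$ whose characteristic vectors satisfy a given conjunction of clauses with at most two literals each.
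It is represented by this formula.

\begin{lemma}
\label{lemma:2sat}
Let $G$ be embedded with Euler genus $g$, let $s \in A$, and let $Y_0 \subseteq A$ with $|Y_0| \leq 1$.
The sets $X \subseteq A \cap V_C$ for which $G[A] - (X \cup Y_0)$ contains a $vs$-path form a union of at most $2^{g+1}$ 2-\textsc{sat} families.
These can be computed in time $2^g n^{O(1)}$.
\end{lemma}

For a set $Z$ and non-empty, pairwise disjoint sets $\Theta_1, \ldots, \Theta_m$, we call the family of symmetric differences
\begin{align*}
Z_\xi := Z \mathbin{\triangle} \bigcup_{i \colon \xi_i = 1} \Theta_i
\qquad (\xi \in \{0,1\}^m)
\end{align*}
a \emph{cube}.
The \emph{degree} of a real function on a cube is the degree of the unique multilinear polynomial in $\xi$ that represents it.

\begin{lemma}
\label{lemma:degree}
Let $G$ be embedded with Euler genus $g$, and let $\omega := 2g + 2$.
For any cube of selectors of one edge and any $u \in V$, there is a function $\sigma_u$ of degree at most $\omega^2$ such that $\sigma_u(\xi) = 1$ whenever $u \in K(Z_\xi)$, and $\sigma_u(\xi) = 0$ whenever $u \notin R(Z_\xi)$.
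\end{lemma}

\begin{lemma}
\label{lemma:test}
For any 2-\textsc{sat} family $\mathcal{Y}$ on $W$ and any $\delta \in \mathbb{N}$, one can compute in time $(|W|+1)^{\delta + O(1)}$ a \emph{test set} of at most $(|W|+1)^\delta$ members of $\mathcal{Y}$ with the following property:
If $q \colon \mathcal{Y} \to \R$ vanishes on the test set and has degree at most $\delta$ on every cube in $\mathcal{Y}$, then $q = 0$.
\end{lemma}

For planar graphs, the resulting spanning set has $O(|C|^9 n^2)$ members.
We have not optimized this bound and make no claim about running times in practice.

\subsection{General Graphs}

Without an embedding, we measure the size of the cut by
\begin{align*}
k := \min \{ |A \cap V_C|, |B \cap V_C| \} \leq |C| \enspace .
\end{align*}

\begin{theorem}
\label{theorem:general}
For any connected graph $G$, a spanning set of selectors can be computed in time $3^{k/3} n^{O(1)}$.
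Thus, cut facets can be recognized in this time, for any $G'$.
\end{theorem}

\section{Hardness}
\label{section:hardness}

Finally, we show that the base $3^{1/3}$ is unlikely to be improved.
The \emph{strong exponential time hypothesis} \citep{impagliazzo} implies that there is no $\gamma < 2$ for which satisfiability of \textsc{cnf} formulas $\Phi$ with $\nu$ variables is decidable in time $\gamma^\nu |\Phi|^{O(1)}$.

\begin{lemma}
\label{lemma:reduction}
Fix an integer $t \geq 1$ and let $r := \lceil t \log_3 2 \rceil$.
From a \textsc{cnf} formula $\Phi$ with $\nu$ variables, one can construct in polynomial time $G$, $vw$ and $C$ with $k \leq 3 r \lceil \nu / t \rceil + 5$ such that, for every $G'$ with $E \cup \{vw\} \subseteq E'$,
\begin{align*}
\dim \Sigma =
\begin{cases}
|E'| - 1 & \textnormal{if $\Phi$ is satisfiable} \\
|E'| - 2 & \textnormal{otherwise.}
\end{cases}
\end{align*}
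\end{lemma}

\begin{theorem}
\label{theorem:hard}
Recognizing cut facets is \textsc{np}-complete.
Under the strong exponential time hypothesis, it is not possible in time $c^k n^{O(1)}$ for any $c < 3^{1/3}$.
Both assertions remain true if $G'$ is required to be complete.
\end{theorem}

\section{Conclusion}

Describing cut faces by selectors has led to three findings:
1.~A cut inequality defines a facet iff every edge of the cut has a selector and no non-zero vector is balanced.
The second condition can encode the linear independence of any set of non-zero 01-vectors.
2.~This criterion is decidable in polynomial time for every lifting of a graph on a fixed surface.
3.~In general graphs, it is decidable in time $3^{k/3} n^{O(1)}$, with a base that is optimal under the strong exponential time hypothesis.
We leave open whether the exponent in Theorem~\ref{theorem:surface} can be made independent of the genus, at the price of a factor that depends on the genus only.

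\appendix
\section*{Appendix}

\section{Cut Faces}

\paragraph{Proof of Lemma~\ref{lemma:span}}
An edge of $C$ is disjoint from $V_C \setminus U$ iff it lies within $U$.
As $U$ contains a $vw$-path, the first assertion follows.

Let $Z$ be a selector of $d = ab$.
Let $\mathcal{S}(Z)$ be the family of connected subsets of $A \setminus Z$ that contain $v$ and $a$, and let $\mathcal{T}(Z)$ be the family of connected subsets of $B \setminus Z$ that contain $w$ and $b$.
In $G - Z$, the only edge between $A$ and $B$ is $d$.
This has three consequences.
The proper sets disjoint from $Z$ are precisely the sets $S \cup T$ with $S \in \mathcal{S}(Z)$ and $T \in \mathcal{T}(Z)$.
The set $R(Z) \cap A$ consists of the nodes reachable from $v$ in $G[A] - Z$.
The set $K(Z) \cap A$ consists of the nodes on every $va$-path in $G[A] - Z$.

We claim that the vectors $\1_S$ with $S \in \mathcal{S}(Z)$ have the same span as the characteristic vectors of the $A$-blocks.
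On the one hand, every such $S$ is the union of $K(Z) \cap A$ and some free nodes.
On the other hand, let $u \in A$ be free, and let $S_u$ be the set of nodes reachable from $v$ in $G[A] - Z - u$.
Then $a \in S_u$ because $u \notin K(Z)$, and $u$ has a neighbor in $S_u$ because $u \in R(Z)$.
Thus, $S_u$ and $S_u \cup \{u\}$ are in $\mathcal{S}(Z)$, and their vectors differ by $\1_{\{u\}}$.
Subtracting these unit vectors from the vector of $R(Z) \cap A \in \mathcal{S}(Z)$ gives $\1_{K(Z) \cap A}$.

The same holds for $B$.
As $\1_{S \times T} = \1_S \otimes \1_T$, the second assertion follows by bilinearity.

\paragraph{Proof of Theorem~\ref{theorem:dimension}}
The partition into singletons gives the point $y = 0$ of $\Sigma$.
Hence, the affine hull of $\Sigma$ is a linear space in the coordinates $y$.
Let $M \subseteq \R^{E'}$ be its orthogonal complement.
By \eqref{eq:tight}, the vertices of $\Sigma$ are of two kinds.

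Those with $y_{vw} = 0$ have $y_e = 0$ for all $e \in C$.
They correspond to arbitrary pairs of partitions of $A$ and $B$ into connected sets.
They vanish on $E^\times$, and they span $\R^{E' \setminus E^\times}$, as the lifted multicut polytopes of $G[A], G'[A]$ and of $G[B], G'[B]$ are full-dimensional.
Thus, $M \subseteq \R^{E^\times}$.

Those with $y_{vw} = 1$ have $y_d = 1$ for precisely one $d \in C$.
The set $U$ of the partition that contains $v$ and $w$ is proper for $d$.
Every other set contains no edge of $C$ and so lies in $A$ or in $B$.
Therefore, $y$ agrees with $\1_{(U \cap A) \times (U \cap B)}$ on $E^\times$.
Every proper set occurs in this way, completed by singletons.
By Lemma~\ref{lemma:span},
\begin{align}
M = \{ \mu \in \R^{E^\times} \mid \mu \perp L \} \enspace .
\label{eq:complement}
\end{align}

Let $\mu \in \R^{E^\times}$, let $\lambda$ be its restriction to $F$, and let $Z$ be a selector of $d$.
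The only edges of $C \cup \{vw\}$ within $R(Z)$ are $d$ and $vw$, and both lie within $K(Z)$.
Hence, $\mu \perp L(Z)$ iff $\lambda$ satisfies B1 and B2 for $Z$ and
\begin{align*}
\mu_{vw} + \mu_d + \lambda(K(Z) \cap A, K(Z) \cap B) = 0 \enspace .
\end{align*}
Consequently, $\mu \in M$ iff $\lambda \in \Lambda$ and $\mu_d = -\mu_{vw} - c_d$ for all $d \in C \setminus C_0$.
The entries $\mu_{vw}$ and $\mu_e$ for $e \in C_0$ are unconstrained.
So $\dim M = 1 + |C_0| + \dim \Lambda$, and $M$ is spanned by the coefficient vectors of the stated equations.

\paragraph{Proof of Lemma~\ref{lemma:example}}
Here, $G$ is the cycle $s,u,b,w,q,p,a$ together with the edge $vs$.
Moreover, $A = \{v,s,u,a\}$ and $F = \{vp, up, uq, sq\}$.

The selectors of $ub$ are the non-empty subsets of $\{a,p\}$.
All have $K(Z) = \{v,s,u,b,w\}$, and $p$ and $q$ are free for $Z = \{a\}$.
The selectors of $ap$ are the non-empty subsets of $\{u,b\}$.
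All have $K(Z) = \{v,s,a,p,q,w\}$, and $u$ is free for $Z = \{b\}$.
Thus, $C_0 = \emptyset$, the conditions B1 and B3 impose nothing, and B2 reads
\begin{align*}
\lambda_{vp} + \lambda_{up} = \lambda_{uq} + \lambda_{sq} = \lambda_{up} + \lambda_{uq} = 0 \enspace .
\end{align*}
Hence, $\Lambda$ is spanned by $(1,-1,1,-1)$, with $c_{ub} = c_{ap} = 0$.
By Theorem~\ref{theorem:dimension}, $\dim \Sigma = |E'| - 2$, and every equation of $\Sigma$ is a combination of \eqref{eq:tight} and the equation in Fig.~\ref{figure:example}.

On $F$, such a combination is zero or has two entries of either sign.
This excludes the forms C2 and C3.
The form C5 is excluded as $(V, C \cup F)$ is a forest.
An equation of the form C4 involves $vw$ and therefore both edges of $C$.
The only path through both is $b,u,p,a$, which has just one edge in $F$.
So this form is excluded as well.

\paragraph{Proof of Theorem~\ref{theorem:universal}}
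We append a zero row to $N$.
This preserves the kernel, and every column now contains a zero and a one.
Below, $i$ and $i'$ range over the rows, $j$ over $\{1, \ldots, \ell\}$ and $\epsilon$ over $\{0,1\}$.

The graph $G[A]$ is the union of the paths $v, a_i, \bar a_i, o$ and the two paths $o,p,u$ and $v,q,u$.
The graph $G[B]$ is the union of the paths $w, b_i, \bar b_i, s_0$ and $s_{j-1}, t_j^\epsilon, s_j$, together with a node $h$ adjacent to all other nodes of $B$.
Let
\begin{align*}
Y_i := \{ b_{i'}, \bar b_{i'} \mid i' \neq i \} \cup \{ t_j^{1 - N_{ij}} \mid 1 \leq j \leq \ell \} \enspace .
\end{align*}
The cut $C$ consists of
\begin{enumerate}[(a), nosep]
\item the edges $a_i z$ and $\bar a_i z$ for all $i$ and all $z \in Y_i$,
\item the edges $qz$ for all $z \in B \setminus \{w,h\}$,
\item the edges $ph$, $uh$ and $u s_\ell$.
\end{enumerate}
The edges of $E' \setminus E$ are $vw$ and $u t_1^1, \ldots, u t_\ell^1$.
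For every $i$, the following set is proper for $u s_\ell$:
\begin{align*}
U_i := {} & \{v, a_i, \bar a_i, o, p, u\} \cup \{w, b_i, \bar b_i, s_0\} \\
& \cup \{ t_j^{N_{ij}}, s_j \mid 1 \leq j \leq \ell \} \enspace .
\end{align*}

Firstly, we show $C_0 = \emptyset$.
The sets $\{v,a_i,z,h,w\}$, $\{v,q,z,h,w\}$, $\{v,a_1,\bar a_1,o,p,h,w\}$ and $\{v,q,u,h,w\}$ are proper for $a_i z$, $qz$, $ph$ and $uh$, respectively.
For $\bar a_i z$, choose $i'$ with $z \notin Y_{i'}$, which is possible as no column is constant.
Then $\{v, a_{i'}, \bar a_{i'}, o, \bar a_i, z, h, w\}$ is proper for $\bar a_i z$.

Secondly, we show that any proper set $U$ that contains $u$ and some $t_j^1$ is one of the $U_i$.
The sets $S := U \cap A$ and $T := U \cap B$ are connected.
So $T$ contains $h$, $s_{j-1}$ or $s_j$.
If $q \in S$, then $U$ contains the edge $q t_j^1$ and one of $uh$, $q s_{j-1}$, $q s_j$, which is impossible.
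Thus, $q \notin S$, and $S$ contains $p$, $o$, $\bar a_i$ and $a_i$ for some $i$.
Every node of $Y_i \cup \{h\}$ has two neighbors in $S$ and is therefore not in $T$.
As $T$ connects $w$ to $t_j^1$, it contains $b_i$ and $\bar b_i$.
For $i' \neq i$, the nodes $a_{i'}$ and $\bar a_{i'}$ now have two neighbors in $T$ and are not in $S$.
Hence, $U \subseteq U_i$.
As $U_i$ induces a path from $v$ to $w$, we have $U = U_i$.

Finally, apply Lemma~\ref{lemma:span} to the vectors $\lambda - c_d \1_{\{d\}}$.
It shows that $\lambda \in \R^F$ is balanced iff $\lambda(U \cap A, U \cap B)$ depends only on the edge for which $U$ is proper.
This number is $(N\lambda)_i$ for $U = U_i$ and zero for all other proper sets.
All $U_i$ are proper for the same edge, and one row of $N$ is zero.
So $\lambda$ is balanced iff $N \lambda = 0$.

\section{Algorithms}

\paragraph{Proof of Lemma~\ref{lemma:gauss}}
Every selector has at most $n^2$ rectangles, which are found by graph search.
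Scan the rectangles of all $Z \in \mathcal{W}$, keeping a characteristic vector iff it is independent of those kept before.
This gives a basis of $L$ consisting of 01-vectors.
Now solve \eqref{eq:complement} by Gaussian elimination.

\paragraph{Proof of Lemma~\ref{lemma:2sat}}
For $s = v$, the condition is $v \notin X \cup Y_0$.
So let $s \neq v$.
We compute over the field $\mathbb{F}_2$.
Call $J \in \mathbb{F}_2^E$ a \emph{join} iff $v$ and $s$ are precisely its nodes of odd degree.
For any $Y \subseteq V$, the graph $G - Y$ contains a $vs$-path iff some join vanishes on all edges incident with $Y$.

For a map $\varphi$ from the regions to $\mathbb{F}_2$, let $(\partial \varphi)_e$ be the sum of the values of $\varphi$ on the two sides of the edge $e$.
The image of $\partial$ lies in the cycle space of $G$.
Its kernel consists of the constant maps, as the dual graph is connected.
So the image has codimension $(|E| - |V| + 1) - (\rho - 1) = g$ in the cycle space.
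The joins form a coset of the cycle space and hence split into $2^g$ cosets of the image.
We compute one representative of each.
Then $G - Y$ contains a $vs$-path iff, for some representative $J$, the system
\begin{align}
(\partial \varphi)_e = J_e \quad \textnormal{for all $e$ incident with $Y$}
\label{eq:system}
\end{align}
has a solution.
We apply this to $Y = B \cup X \cup Y_0$.

As constants can be added to $\varphi$, we may require $\varphi = 0$ on one fixed region at $w$.
If $Y_0 \neq \emptyset$, we also fix a region at its node and prescribe a value $\epsilon \in \mathbb{F}_2$ there.
For each of the at most $2^{g+1}$ pairs $(J, \epsilon)$, let $\mathcal{E}(X)$ denote \eqref{eq:system} with these requirements.
We claim that $\mathcal{E}(X)$ is solvable iff $\mathcal{E}(X')$ is solvable for all $X' \subseteq X$ with $|X'| \leq 2$.
The claim proves the lemma, as every unsolvable $\mathcal{E}(X')$ is detected by Gaussian elimination and contributes the clause $X' \not\subseteq X$.

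Necessity is clear, as is the case $X = \emptyset$.
For sufficiency, note that the equations for the edges at a node determine $\varphi$ on all regions at this node from its value on one of them, by walking around the node.
Moreover, adjacent nodes share a region.
For every $z \in X$, the set $B \cup \{z\}$ is connected and contains $w$.
Hence, $\mathcal{E}(\{z\})$ determines $\varphi$ uniquely on the regions incident with $B \cup \{z\} \cup Y_0$, and it involves no other regions.
Call this partial map $\varphi_z$.
As $\mathcal{E}(\{z,z'\})$ is solvable, $\varphi_z$ and $\varphi_{z'}$ agree wherever both are defined.
So all $\varphi_z$ with $z \in X$ have a common extension, and this solves $\mathcal{E}(X)$.

\paragraph{Proof of Lemma~\ref{lemma:degree}}
Let $ab$ be the selected edge.
By symmetry, assume $u \in A$.
Call $X \subseteq A \cap V_C$ \emph{positive} iff every $va$-path in $G[A] - X$ contains $u$, and \emph{negative} iff $G[A] - X$ contains no $vu$-path.
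A selector $Z$ of $ab$ has $u \in K(Z)$ iff it contains a positive set, and it has $u \notin R(Z)$ iff it contains a negative set.

We show first that these sets can be chosen with at most $\omega$ nodes.
If $u \in \{v,a\}$, the empty set is positive.
If $u \in Z$, the set $\{u\}$ is negative.
In the remaining cases, choose an inclusion-minimal set $Y$ as follows.
If $u \in K(Z)$, let $Y \subseteq (Z \cap A) \cup \{u\}$ separate $v$ from $s := a$ in $G[A]$.
If $u \notin R(Z)$, let $Y \subseteq Z \cap A$ separate $v$ from $s := u$ in $G[A]$.
In both cases, $v, s \notin Y$, and $X := Y \cap Z$ is positive or negative, respectively.
By minimality, every node of $X$ has a neighbor in the component of $v$ and in the component of $s$ in $G[A] - Y$.
It also has a neighbor in $B$.
Contracting these three connected sets shows that $K_{3,|X|}$ is a minor of $G$ and thus embeds in the same surface.
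For $|X| \geq 3$, Euler's formula for bipartite graphs gives
\begin{align*}
3|X| \leq 2(|X| + 3) - 4 + 2g \enspace .
\end{align*}
Hence, $|X| \leq \omega$.

For $|X| \leq \omega$, the set $\{\xi \mid X \subseteq Z_\xi\}$ is empty or a subcube of $\{0,1\}^m$ that fixes at most $\omega$ coordinates.
Call such a subcube positive or negative if $X$ is.
By the above, $u \in K(Z_\xi)$ iff $\xi$ lies in a positive subcube, and $u \notin R(Z_\xi)$ iff $\xi$ lies in a negative one.
As $K(Z_\xi) \subseteq R(Z_\xi)$, a positive and a negative subcube are disjoint.
So they fix some coordinate to opposite values.

Consider the following procedure with $\omega$ rounds.
In each round, take the first positive subcube, in a fixed order, that agrees with the coordinates of $\xi$ read so far, if there is one, and read all coordinates it fixes.
At the end, put $\sigma_u(\xi) := 1$ if some positive subcube agrees with all coordinates read, and $\sigma_u(\xi) := 0$ otherwise.

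If $\xi$ lies in a positive subcube, then $\sigma_u(\xi) = 1$.
Suppose $\xi$ lies in a negative subcube $\Gamma$.
If some round finds no subcube, then $\sigma_u(\xi) = 0$.
Otherwise, the subcube taken in each round conflicts with $\Gamma$ in a coordinate, and this coordinate cannot have been read before.
After $\omega$ rounds, all coordinates fixed by $\Gamma$ have therefore been read, and again $\sigma_u(\xi) = 0$.

The procedure is a decision tree of depth at most $\omega^2$.
So $\sigma_u$ is a sum, over the leaves with value one, of products of at most $\omega^2$ factors $\xi_i$ or $1 - \xi_i$.

\paragraph{Proof of Lemma~\ref{lemma:test}}
If $\mathcal{Y}$ is empty, so is the test set.
Otherwise, compute a member and take the symmetric difference of all members with it.
This preserves 2-\textsc{sat} families, cubes and degrees.
So we may assume $\emptyset \in \mathcal{Y}$.
Then every clause is an implication $z \to z'$ or has only negative literals.
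For $J \subseteq W$, let $\cl J$ be the set of elements reachable from $J$ by zero or more implications.
Every closed subset of a member of $\mathcal{Y}$ is a member.
As the test set, we take all members of the form $\cl J$ with $|J| \leq \delta$.

Suppose $q \neq 0$, and let $I \in \mathcal{Y}$ be inclusion-minimal with $q(I) \neq 0$.
Let $J = \{j_1, \ldots, j_m\}$ be inclusion-minimal with $\cl J = I$.
As $I$ is not in the test set, $m > \delta$.
Put
\begin{align*}
\Theta_i := \{ z \in I \mid j_i \in \cl \{z\} \} \ni j_i \enspace .
\end{align*}
Every $z \in I$ lies in $\cl \{j_l\}$ for some $l$.
If $z \in \Theta_i$, then $j_i \in \cl \{j_l\}$, and so $i = l$ by minimality of $J$.
Hence, the $\Theta_i$ are pairwise disjoint.
If $z \in I$ implies an element of $\Theta_i$, then $z \in \Theta_i$.
Therefore, removing any of the sets $\Theta_i$ from $I$ leaves a closed set.

Thus, $I$ and $\Theta_1, \ldots, \Theta_m$ define a cube in $\mathcal{Y}$.
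By minimality of $I$, the function $q$ equals $q(I) \prod_{i} (1 - \xi_i)$ on this cube.
Its degree is $m > \delta$, a contradiction.

\paragraph{Proof of Theorem~\ref{theorem:surface}}
For $d = ab \in C$, $p \in A$ and $r \in B$, let $\mathcal{Z}(d,p,r)$ be the family of selectors of $d$ for which $p$ is free or equal to $v$, and $r$ is free or equal to $w$.
A set $Z \subseteq V_C$ belongs to it iff the following conditions hold:
\begin{enumerate}[(a), nosep]
\item $a, b \notin Z$, and $Z$ meets every edge of $C \setminus \{d\}$.
\item If $p = v$, then $G[A] - Z$ contains a $va$-path.
If $p \neq v$, then $G[A] - Z - p$ contains a $va$-path and $G[A] - Z$ contains a $vp$-path.
\item The same holds for $B, w, b, r$ in place of $A, v, a, p$.
\end{enumerate}
Condition (a) is a 2-\textsc{sat} formula.
Conditions (b) and (c) consist of at most four conditions to which Lemma~\ref{lemma:2sat} or its counterpart for $B$ applies.
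So $\mathcal{Z}(d,p,r)$ is a union of at most $2^{4g+4}$ 2-\textsc{sat} families on $V_C$.
Let $\mathcal{W}$ be the union, over all $d$, $p$, $r$ and all these families, of the test sets for $\delta := 2\omega^2$.
Then
\begin{align*}
|\mathcal{W}| \leq 2^{4g+4} \, |C| \, n^2 \, (2|C| + 1)^{2\omega^2} \enspace ,
\end{align*}
and $\mathcal{W}$ is computed within the stated time.

To see that $\mathcal{W}$ is spanning, let $\mu \in \R^{A \times B}$ be orthogonal to $L(Z)$ for all $Z \in \mathcal{W}$.
We show $\mu(P,Q) = 0$ for every rectangle $P \times Q$ of every selector.
We use induction on the \emph{order} of the rectangle, which is the number $|\{v,w\} \cap (P \cup Q)|$.

For $Z \in \mathcal{Z}(d,p,r)$, let $P_Z$ and $Q_Z$ be the blocks that contain $p$ and $r$, and let $q(Z) := \mu(P_Z, Q_Z)$.
Every rectangle is of the form $P_Z \times Q_Z$ for some $d$, $p$, $r$ and $Z$, and its order is $|\{v,w\} \cap \{p,r\}|$.
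So fix $d$, $p$ and $r$, assume that $\mu$ sums to zero on all rectangles of smaller order, and let $\mathcal{Y}$ be one of the 2-\textsc{sat} families that make up $\mathcal{Z}(d,p,r)$.

On any cube in $\mathcal{Y}$, define $\alpha(\xi) \in \R^A$ by
\begin{align*}
\alpha(\xi) :=
\begin{cases}
(\sigma_u(\xi))_{u \in A} & \textnormal{if } p = v \\
\1_{\{p\}} & \textnormal{otherwise,}
\end{cases}
\end{align*}
with $\sigma_u$ from Lemma~\ref{lemma:degree}.
Define $\beta(\xi) \in \R^B$ likewise.
Write $Z = Z_\xi$.
If $p \neq v$, then $\alpha(\xi) = \1_{P_Z}$.
If $p = v$, then $\alpha(\xi) - \1_{P_Z}$ is supported on the free nodes of $Z$.
The same holds for $\beta(\xi)$ and $Q_Z$.
Hence, $\alpha(\xi) \otimes \beta(\xi) - \1_{P_Z \times Q_Z}$ is a linear combination of vectors of rectangles of $Z$ of smaller order.
For order zero, it vanishes.
By the induction hypothesis,
\begin{align*}
q(Z_\xi) = \sum_{u \in A} \sum_{u' \in B} \mu_{uu'} \, \alpha_u(\xi) \, \beta_{u'}(\xi) \enspace .
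\end{align*}
So $q$ has degree at most $2\omega^2$ on every cube in $\mathcal{Y}$.
It vanishes on the test set, by the choice of $\mu$.
By Lemma~\ref{lemma:test}, it vanishes on $\mathcal{Y}$.
This completes the induction and shows $\mu \perp L$.

\paragraph{Proof of Theorem~\ref{theorem:general}}
\citet{telle} show that, in a graph with $h$ nodes, the inclusion-minimal connected supersets of a set of $t$ nodes, $2 \leq t \leq h/3$, can be listed in time $\binom{h-t}{t-2} 3^{(h-t)/3} h^{O(1)}$.
For $t \leq 3$, we thus need time $3^{h/3} h^{O(1)}$, the cases $t = 1$ and $h < 9$ being trivial.

By symmetry, assume that $D := A \cap V_C$ has $k$ nodes.
Fix $d = ab \in C$.
For $J \subseteq D$, let $Z(d,J)$ consist of $D \setminus J$ and all nodes of $B$ that are joined to $J$ by an edge of $C \setminus \{d\}$.
This set meets every edge of $C \setminus \{d\}$.
If $U$ is proper for $d$, then $Z(d, U \cap D)$ is disjoint from $U$ and is therefore a selector of $d$.

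For $s \in A$ and $u \in (A \cup \{w\}) \setminus \{v,a,s\}$, let $\mathcal{S}_{su}$ be the family of connected subsets of $A \setminus \{u\}$ that contain $v$, $a$ and $s$.
Let $\mathcal{J}_{su}$ consist of the inclusion-minimal sets among the $S \cap D$ with $S \in \mathcal{S}_{su}$.
To list these, define a graph $H$ on $D' := (D \cup \{v,s\}) \setminus \{u\}$ in which two nodes are adjacent iff $G[A \setminus \{u\}]$ has a path between them without inner nodes in $D'$.
The sets $S \cap D'$ with $S \in \mathcal{S}_{su}$ are precisely the connected sets of $H$ that contain $v$, $a$ and $s$.
As $|D'| \leq k + 2$, we can list $\mathcal{J}_{su}$ in time $3^{k/3} n^{O(1)}$.
Let $\mathcal{W}$ consist of all selectors among the sets
\begin{align*}
Z(d,J) \quad \textnormal{and} \quad Z(d, J \cup (\{u\} \cap D))
\end{align*}
for all $d$, $s$, $u$ and $J \in \mathcal{J}_{su}$.

Let $Z$ be any selector of $d$.
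We use the notation from the proof of Lemma~\ref{lemma:span}.
Call $S \in \mathcal{S}(Z)$ \emph{listed} iff $Z(d, S \cap D) \in \mathcal{W}$.
For listed $S$ and any $T \in \mathcal{T}(Z)$, the set $S \cup T$ is proper for $d$, and so $\1_{S \times T} \in L(Z(d, S \cap D))$ by Lemma~\ref{lemma:span}.
It thus suffices to show that the vectors of listed sets span the vectors of all $A$-blocks of $Z$.

Let $u \in A$ be free, and let $s$ be a neighbor of $u$ in $S_u$.
As $S_u \in \mathcal{S}_{su}$, there is an $S \in \mathcal{S}_{su}$ with $S \cap D \in \mathcal{J}_{su}$ and $S \cap D \subseteq S_u$.
It is disjoint from $Z$ because $Z \cap A \subseteq D$.
So $S$ and $S \cup \{u\}$ are listed, which yields $\1_{\{u\}}$.
The same argument with $R(Z) \cap A \in \mathcal{S}_{vw}$ shows that a listed set exists in any case.
Subtracting from its vector the unit vectors of its free nodes yields $\1_{K(Z) \cap A}$.
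Hence, $\mathcal{W}$ is spanning.
The second assertion follows from Lemma~\ref{lemma:gauss}.

\section{Hardness}

\paragraph{Proof of Lemma~\ref{lemma:reduction}}
We may assume that $\Phi$ has at least one clause and no empty clause.
Split the variables into $m := \lceil \nu / t \rceil$ groups of size $t$, padding the last group.
Fix a surjection $\pi \colon \{1,2,3\}^r \to \{0,1\}^t$.
A \emph{chain} is a graph whose nodes are arranged in non-empty layers, with all edges between consecutive layers and no others.

The first chain leads from the layer $\{v\}$ to a layer $\{a_0\}$.
In between, it has one layer $\{(i,j,1), (i,j,2), (i,j,3)\}$ for every group $i$ and every $j \in \{1, \ldots, r\}$.
The second chain leads from $\{w\}$ to $\{b_0\}$.
In between, it has one layer for every clause $\kappa$.
This layer has a node $[\kappa, i, \eta]$ for every group $i$ and every word $\eta \in \{1,2,3\}^r$ such that assigning $\pi(\eta)$ to group $i$ makes a literal of $\kappa$ true.

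The graph $G[A]$ consists of the first chain, a node $z$ adjacent to all nodes of this chain, and three nodes $a_1, a_2, a_3$ adjacent to $v$.
The graph $G[B]$ consists of the second chain, a node $z'$ adjacent to all nodes of this chain, and three nodes $b_1, b_2, b_3$ adjacent to $w$.
The cut $C$ consists of
\begin{enumerate}[(a), nosep]
\item the edges between $(i,j,c)$ and $[\kappa, i, \eta]$ for $c \neq \eta_j$,
\item the edges $z b_0$ and $a_0 z'$,
\item the edges $a_l b_l$ for $l \in \{0,1,2,3\}$.
\end{enumerate}
Thus, $k \leq 3rm + 5$.
By Theorem~\ref{theorem:dimension}, it suffices to determine $C_0$ and to show $\Lambda = \{0\}$.

Firstly, $C_0 \subseteq \{a_0 b_0\}$.
Indeed, for any edge $ab$ of type (a) or (b), the set $\{v,z,a\} \cup \{w,z',b\}$ is proper.
For $l \geq 1$, the set $\{v, a_l, b_l, w\}$ is proper for $a_l b_l$.

Secondly, $a_0 b_0 \notin C_0$ iff $\Phi$ is satisfiable.
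A set $U$ that is proper for $a_0 b_0$ contains neither $z$ nor $z'$, so it meets all layers of both chains.
Choosing one node of $U$ in every layer of the first chain defines a word $\eta^i$ for every group $i$.
For every clause $\kappa$, some node $[\kappa, i, \eta]$ is in $U$, and $\eta = \eta^i$ as $U$ contains no edge of type (a).
So the assignments $\pi(\eta^i)$ satisfy $\Phi$.
Conversely, let words $\eta^i$ encode a satisfying assignment.
Then $v$, $w$, $a_0$, $b_0$, all nodes $(i,j,\eta^i_j)$ and one node $[\kappa, i, \eta^i]$ for every clause form a set that is proper for $a_0 b_0$.

Thirdly, let $u \in A \setminus \{v\}$ and $u' \in B \setminus \{w\}$ be non-adjacent in $G$.
We show that both are free for one selector.
Choose connected sets $S \ni v, u$ in $A$ and $T \ni w, u'$ in $B$ as follows.
If $u \neq a_0$ and $u' \neq b_0$, take $S = \{v,z,u\}$ and $T = \{w,z',u'\}$.
If $u = a_0$, then $u' \notin \{b_0, z'\}$.
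Take $S = \{v,z,a_0\}$, and let $T$ be the node set of a $wu'$-path in the connected graph $G[B] - b_0 - z'$.
The case $u' = b_0$ is symmetric.
In all cases, no edge joins $S$ and $T$, and there is an $l \geq 1$ with $a_l, b_l \notin S \cup T$.
So $U := S \cup T \cup \{a_l, b_l\}$ is proper for $a_l b_l$.
The selector $Z := V_C \setminus U$ has $K(Z) = \{v, a_l, b_l, w\}$ and $U \subseteq R(Z)$, as required.

Now let $G'$ be arbitrary and $\lambda \in \Lambda$.
By B1, $\lambda$ vanishes on all edges that are incident with neither $v$ nor $w$.
Every $u \in A \setminus \{v\}$ is non-adjacent to $b_1$ or $b_2$ and is therefore free for some selector.
For this selector, B2 reduces to $\lambda_{uw} = 0$.
Symmetrically, $\lambda_{vu'} = 0$ for all $u' \in B \setminus \{w\}$.
Hence, $\lambda = 0$.

\paragraph{Proof of Theorem~\ref{theorem:hard}}
A list of $|E'|$ affinely independent points of $X_{GG'}$ that satisfy \eqref{eq:tight} certifies a facet, so the problem is in \textsc{np}.
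It is \textsc{np}-hard by Lemma~\ref{lemma:reduction} with $t = 1$ and $G'$ complete.

Suppose it is solvable for complete $G'$ in time $3^{(1 - \varepsilon) k / 3} n^{O(1)}$ with $0 < \varepsilon < 1$.
In Lemma~\ref{lemma:reduction}, we have $3^r \leq 3 \cdot 2^t$.
For fixed $t$, this gives $3^{k/3} = O((2 \cdot 3^{1/t})^\nu)$.
Satisfiability is then decidable in time $\gamma^\nu |\Phi|^{O(1)}$ with $\gamma = (2 \cdot 3^{1/t})^{1 - \varepsilon}$.
For large $t$, we have $\gamma < 2$, contrary to the strong exponential time hypothesis.

\end{document}
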